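\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{Hess}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Expanding Ricci solitons in the area coordinate]{Non-K\"ahler Expanding Ricci Solitons\\ in the Area Coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Buzano, Dancer, Gallaugher and Wang: if
$M_2,\ldots,M_r$ are closed Einstein manifolds of positive scalar curvature, then
$\R^2\times M_2\times\cdots\times M_r$ carries an $r$-parameter family of complete,
asymptotically conical, expanding gradient Ricci solitons. With area in $\R^2$ as the
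independent variable, the equations share a damping coefficient which stays between two
explicit positive constants. Completeness and the asymptotics both follow from this estimate.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

In \cite{BDGW} Buzano, Dancer, Gallaugher and Wang found an $r$-parameter family of complete
expanding gradient Ricci solitons with conical asymptotics on
$\R^2\times M_2\times\cdots\times M_r$, for any closed Einstein manifolds $M_i$ of positive
scalar curvature. On the same spaces they found an $(r-1)$-parameter family of complete
Einstein metrics. The purpose of this note is to derive both results from one elementary
estimate (see Theorems \ref{main} and \ref{einstein}).

After rescaling the metric, an expanding gradient Ricci soliton is a Riemannian manifold
$(M,\bar g)$ with a function $u$, the potential, such that
\begin{equation}\label{soliton}
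\ric(\bar g)+\hess u+\bar g=0 .
\end{equation}
This is the normalisation $\epsilon=2$ in the notation of \cite{BDGW}.

Warped product solutions on $\R^{k+1}\times M_2\times\cdots\times M_r$ with $k>1$ were
obtained by Bryant \cite{Bry} for $r=1$, by Gastel and Kronz \cite{GK} for $r=2$, and by
Dancer and Wang \cite{DW2} in general. Their Einstein counterparts are due to B\"ohm
\cite{Bo}. The proof for $k=1$ in \cite{BDGW} starts from Buzano's local existence theorem
\cite{Buz} and turns the equations into a polynomial flow. After one variable is discarded to
regain compactness, it appeals to the study of $\omega$-limit sets and of a centre manifold in
\cite{DW2}.

There have been several later treatments. Wink \cite{Wi1} proved existence for all $k\geq1$
at once, in the setting of quasi-Einstein metrics. The shortest route we know of is that of
Nienhaus and Wink \cite{NW}, who also allow other signs of the Einstein constants. They obtain
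completeness from positivity of the shape operator, using \cite{Buz} and a criterion from
\cite{Wi2}. For the asymptotics they return to the polynomial flow. Convergence to the origin
is deduced from the estimates of \cite{BDGW} for the potential and the mean curvature, the
leading terms are found as in \cite{DW2}, and a further term of the expansion then yields the
cone. For $\R^2\times S^2$, Rajan \cite{Ra} works directly in arclength, following Appleton
\cite{Ap}, and reaches the cone through a series of barrier arguments and a quadratic decay
estimate for the curvature.

We instead exploit the fact that the collapsing factor is a circle. Let $g_1$ be its radius
at distance $t$ from the zero section, and define $x$ by $dx=g_1\,dt$, so that $2\pi x$ is the
area which the circle encloses. The eigenvalues $P_i$ of $\hess x$ satisfy equations
$dP_i/dx+\beta P_i=F_i$ with bounded positive right-hand sides and a common coefficient
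$\beta$. Our main observation is that
\[
\beta \text{ decreases},\qquad -\frac{du}{dx}\text{ increases},\qquad -\frac{du}{dx}\leq\beta .
\]
So $\beta$ is trapped between the initial values of these two functions. This is known before
any analysis at infinity, and the rest is variation of constants. We need no phase space,
no preliminary growth estimates and no curvature bounds. Local existence and smoothness are
also proved directly, so no result of the papers above is assumed. The argument is special to
$k=1$ and does not replace those papers for $k>1$.

Several ingredients are borrowed. The coordinate $x$ is the moment map of the rotation, and
is standard for Einstein metrics and K\"ahler solitons on line bundles \cite{BB}, \cite{Ko},
\cite{DW1}. Positivity of the principal curvatures appears in \cite{DW2}, and its use for
completeness in \cite{Wi2}, \cite{NW}, \cite{Ra}. Damped first order equations are used for
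asymptotics in \cite[Lemma 3.13]{DW2} and \cite{NW}. Differentiating the conservation law is
the device by which \cite[Proposition 1.11]{BDGW} shows that $u$ is concave in $t$. What we add
is the stronger statement that $u$ is concave in $x$, and the resulting bounds for $\beta$.

\section{\bf Background on the equations and the area coordinate}

Let $r\geq2$. For $2\leq i\leq r$ let $(M_i,h_i)$ be a closed connected manifold of dimension
$d_i$ with $\ric(h_i)=\lambda_ih_i$ and $\lambda_i>0$. Let $(M_1,h_1)$ be the unit circle
$(S^1,d\theta^2)$, with $d_1=1$ and $\lambda_1=0$. We consider
\begin{equation}\label{metric}
\bar g=dt^2+\sum_{i=1}^r g_i(t)^2\,h_i,\qquad u=u(t).
\end{equation}
A dot denotes $d/dt$. Put $L_i=\dot g_i/g_i$ and $\xi=-\dot u+\sum_{i=1}^r d_iL_i$, and write
\[
F_1=1,\qquad F_i=1+\lambda_i\,g_i^{-2}\quad(i\geq2).
\]
The Ricci tensor of $\bar g$ is diagonal, with eigenvalue $-\sum_j d_j(\dot L_j+L_j^2)$ on
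$\partial_t$ and $\lambda_ig_i^{-2}-\dot L_i-L_i\sum_jd_jL_j$ on $TM_i$. The corresponding
eigenvalues of $\hess u$ are $\ddot u$ and $\dot uL_i$. Hence (\ref{soliton}) is equivalent to
\begin{equation}\label{tsystem}
\dot L_i+\xi L_i=F_i\quad(1\leq i\leq r),\qquad \dot\xi=1-\sum_{i=1}^r d_iL_i^2 .
\end{equation}

We shall use Hamilton's conservation law \cite{Ha}. If $R$ is the scalar curvature, the trace
and divergence of (\ref{soliton}) give $dR+d\Delta u=0$ and
$\frac12dR+d\Delta u+\ric(\nabla u,\cdot)=0$. As
$\ric(\nabla u,\cdot)=-\frac12d|\nabla u|^2-du$, the function $\Delta u-|\nabla u|^2-2u$ is
constant. For (\ref{metric}) this says
\begin{equation}\label{tcons}
\ddot u+\xi\dot u-2u=C .
\end{equation}

Now let $dx=g_1\,dt$, let a prime denote $d/dx$, and set
\[
\varphi=g_1^2,\qquad P_i=g_1L_i,\qquad q_i=\frac{P_i}{\varphi},\qquad
\beta=\frac{\xi-L_1}{g_1}.
\]
Differentiating these definitions gives
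\[
P_i'+\beta P_i=\dot L_i+\xi L_i,\qquad
\varphi\beta'=\dot\xi+L_1^2-(\dot L_1+\xi L_1).
\]
Since $L_i^2=\varphi q_i^2$, the system (\ref{tsystem}) takes the form
\begin{align}
\varphi'=2P_1,\qquad g_i'&=q_i\,g_i &&(2\leq i\leq r),\label{eqg}\\
P_i'+\beta P_i&=F_i &&(1\leq i\leq r),\label{eqP}\\
\beta'&=-\sum_{i\geq2}d_i\,q_i^2 .\label{eqb}
\end{align}
The metric and potential are given by
\begin{equation}\label{recover}
\bar g=\frac{dx^2}{\varphi}+\varphi\,d\theta^2+\sum_{i\geq2}g_i^2\,h_i,\qquad
-u'=\beta-\sum_{i\geq2}d_i\,q_i .
\end{equation}
These steps are reversible, so every solution of (\ref{eqg})--(\ref{eqb}) with $\varphi,g_i>0$
defines a soliton by (\ref{recover}). The conservation law reads
\begin{equation}\label{xcons}
\varphi u''+(\varphi'+\beta\varphi)\,u'-2u=C .
\end{equation}

The circle is to collapse at $x=0$. Given $a_2,\ldots,a_r>0$ and $\kappa\geq0$, we put
\[
m_i=\tfrac12\,(1+\lambda_i\,a_i^{-2})\quad(i\geq2),\qquad b=\kappa+\sum_{i\geq2}d_i\,m_i,
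\]
and prescribe
\begin{equation}\label{initial}
\varphi(0)=0,\quad P_1(0)=1,\quad \beta(0)=b,\qquad
g_i(0)=a_i,\quad P_i(0)=0\quad(i\geq2).
\end{equation}
With $E=\exp\int_0^x\beta$, the integrated form of (\ref{eqP}) is
\begin{equation}\label{voc}
P_i(x)=\frac{P_i(0)}{E(x)}+\frac1{E(x)}\int_0^xE(s)F_i(s)\,ds .
\end{equation}

Let $M=\R^2\times M_2\times\cdots\times M_r$. We regard $x$ as the smooth function $\rho^2/2$
on $M$, where $(\rho,\theta)$ are polar coordinates on $\R^2$, and denote the zero section
$\{x=0\}$ by $Z$.

\begin{lemma}\label{local}
Near $x=0$ the system $(\ref{eqg})$--$(\ref{eqb})$ has an analytic solution with initial values
$(\ref{initial})$, depending continuously on $(a,\kappa)$. It satisfies $u'(0)=-\kappa$, and
$(\ref{recover})$ is a smooth soliton on a neighbourhood of $Z$ in $M$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of tuples $q=(q_2,\ldots,q_r)$ of holomorphic functions on the disc
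$|x|<\delta$ which are real for real $x$ and satisfy $|q_i-m_i|\leq1$. It is complete in the
supremum norm. For $q\in\mathcal B$ define in turn
\[
g_i=a_i\exp\int_0^xq_i,\qquad \beta=b-\int_0^x\sum_{i\geq2}d_iq_i^2,\qquad
P_i\text{ by (\ref{voc})},\qquad \varphi=2\int_0^xP_1,
\]
and let $(Tq)_i=(P_i/x)/(\varphi/x)$ for $i\geq2$.

Integration from $0$ has norm at most $\delta$. So $g_i,\beta,E,P_1$ differ from the constants
$a_i,b,1,1$ by $O(\delta)$, and depend on $q$ with Lipschitz constant $O(\delta)$. The
averaging operator $f\mapsto x^{-1}\int_0^xf$ has norm $1$ and fixes constants. Hence both
statements also hold for $P_i/x$ $(i\geq2)$ and $\varphi/x$, with the constants $2m_i$ and $2$.
Thus $T$ is a contraction of $\mathcal B$ for small $\delta$, locally uniformly in
$(a,\kappa)$, and its fixed point is the required solution. As $q_i(0)=m_i$, the potential is
analytic in $x$ and $u'(0)=-\kappa$.

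Finally, $\varphi=2x\psi$ with $\psi$ analytic and $\psi(0)=1$. Therefore
\[
\frac{dx^2}{\varphi}+\varphi\,d\theta^2
=\psi\,(d\rho^2+\rho^2d\theta^2)+\frac{1-\psi^2}{2x\psi}\,dx^2
\]
is a smooth metric near the origin of $\R^2$. So $\bar g$ and $u$ are smooth across $Z$, and
(\ref{soliton}) holds there by continuity.
\end{proof}

\section{\bf Complete expanders with conical asymptotics}

For $x>0$, equations (\ref{eqg})--(\ref{eqb}) form a regular analytic system for
$\varphi,g_i,P_i,\beta$ on the region $\{\varphi,g_2,\ldots,g_r>0\}$. We continue the solution
of Lemma \ref{local} to its maximal interval $[0,x_+)$. By (\ref{voc}) every $P_i$ is positive
for $x>0$, so $\varphi$ and the $g_i$ increase. Together with (\ref{eqb}) and (\ref{recover}),
this gives
\begin{equation}\label{signs}
P_i>0,\qquad 1\leq F_i\leq F_i(0),\qquad -u'\leq\beta\leq b\qquad\text{on }(0,x_+).
\end{equation}
For the rest of this section we assume $\kappa>0$. The main estimate is the following.

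\begin{prop}\label{trap}
The function $-u'$ is non-decreasing. Consequently $\kappa\leq\beta\leq b$ on $[0,x_+)$.
\end{prop}

\begin{proof}
Put $y=-u'$. The derivative of (\ref{xcons}) is
\[
\varphi y''+(2\varphi'+\beta\varphi)\,y'+(\varphi''+\beta\varphi'-2)\,y+\varphi\beta'y=0 .
\]
The third term vanishes, by (\ref{eqP}) with $i=1$. Multiplying by $E\varphi$ and using
(\ref{eqb}), we obtain
\begin{equation}\label{key}
(E\varphi^2y')'=E\,\Big(\sum_{i\geq2}d_iP_i^2\Big)\,y .
\end{equation}
Since $E\varphi^2y'$ vanishes at $0$, we have $y'\geq0$ on every interval $[0,x_0)$ on which
$y$ is positive. As $y(0)=\kappa>0$, the function $y$ cannot have a first zero. So $y'\geq0$
throughout, and $\kappa\leq y\leq\beta\leq b$ by (\ref{signs}).
\end{proof}

\begin{prop}\label{complete}
We have $x_+=\infty$, and $\bar g$ is a complete metric on $M$.
\end{prop}

\begin{proof}
As $\beta\geq0$, we have $P_i'\leq F_i(0)$. Suppose $x_+<\infty$. On $[x_+/2,x_+)$ the $P_i$
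and $\beta$ are then bounded, and $\varphi$ lies between positive constants. So the $q_i$ are
bounded and the $g_i$ also lie between positive constants. The solution therefore stays in a
compact subset of the regular region, contradicting maximality.

From $P_1'\leq1$ we get $\varphi\leq2x+x^2$. Hence the distance $t=\int_0^x\varphi^{-1/2}$ to
$Z$ tends to infinity with $x$, and closed bounded subsets of $M$ are compact.
\end{proof}

We turn to the geometry at infinity. The notation $f\asymp g$ means that $f/g$ lies between
positive constants for $x\geq1$.

\begin{prop}\label{cone}
There are constants $c_1,\ldots,c_r>0$ such that $\dot g_i=c_i+O(t^{-2})$ as $t\to\infty$.
\end{prop}

\begin{proof}
By Proposition \ref{trap},
\[
e^{-b(x-s)}\leq\frac{E(s)}{E(x)}\leq e^{-\kappa(x-s)}\qquad(0\leq s\leq x).
\]
So (\ref{voc}) and (\ref{signs}) give $P_i\asymp1$, whence $\varphi\asymp x$, $t^2\asymp x$ and
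$q_i\asymp1/x$. Integrating (\ref{eqg}) and (\ref{eqb}), we find $\alpha\in(0,1]$ and
$\beta_\infty\in[\kappa,b]$ with
\[
F_i=1+O(x^{-\alpha}),\qquad \beta=\beta_\infty+O(x^{-1}).
\]
Let $c_1=1/\beta_\infty$. The function $z=P_i-c_1$ solves $z'+\beta z=w$, where
$w=F_i-c_1\beta$ is bounded and $O(x^{-\alpha})$. Therefore
\[
|z(x)|\leq|z(0)|\,e^{-\kappa x}+\int_0^xe^{-\kappa(x-s)}|w(s)|\,ds=O(x^{-\alpha}),
\]
as one sees by splitting the integral at $x/2$. It follows that
\[
\Big(\log\frac{g_i}{g_1}\Big)'=\frac{P_i-P_1}{\varphi}=O(x^{-1-\alpha}),
\]
so $g_i/g_1=c_i/c_1+O(x^{-\alpha})$ for some $c_i>0$. In particular $g_i^2\asymp x$, which
means that we may take $\alpha=1$ throughout. Then
$\dot g_i=P_i\,g_i/g_1=c_i+O(x^{-1})=c_i+O(t^{-2})$.
\end{proof}

It remains to distinguish the members of the family.

\begin{prop}\label{distinct}
The homothety class of $\bar g$ determines $\kappa$, as well as the unordered list in which
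each $\lambda_i/a_i^2$ $(i\geq2)$ is entered $d_i$ times. The metric $\bar g$ is not Einstein.
\end{prop}

\begin{proof}
Since $\dot x=g_1$, the Hessian of $x$ has eigenvalue $P_1$ on $\partial_t$ and $P_i$ on
$TM_i$. So $x$ is convex, with positive definite Hessian off $Z$. A bounded convex function on
$\R$ is constant, so every non-constant geodesic $\R\to M$ with bounded image lies in $Z$.
Conversely $Z$, the fixed point set of the rotations, is compact and totally geodesic. Thus $Z$
is the union of these geodesics, and any homothety between two of our metrics preserves $Z$.

Along $Z$ we have $\hess u=-\kappa\hess x$. By (\ref{soliton}) and (\ref{initial}), the Ricci
curvature of $\bar g$ is therefore $-1$ on $TZ$ and $\kappa-1$ on the normal planes. So
$\bar g$ is not Einstein. The first value forces the homothety to be an isometry, and the
second then determines $\kappa$. The list in the statement consists of the Ricci eigenvalues of
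the induced metric $\sum_{i\geq2}a_i^2h_i$ on $Z$.
\end{proof}

Collecting these results, we arrive at Theorem 2.14 of \cite{BDGW}.

\begin{thm}\label{main}
Suppose $r\geq2$ and $(M_i,h_i)$, $2\leq i\leq r$, are closed Einstein manifolds with Einstein
constants $\lambda_i>0$. Every choice of $a_2,\ldots,a_r,\kappa>0$ gives a complete, smooth,
non-Einstein expanding gradient Ricci soliton $(\ref{metric})$ on
$\R^2\times M_2\times\cdots\times M_r$ with $g_i(0)=a_i$ and $\ddot u(0)=-\kappa$. It is
asymptotic to a cone $dt^2+t^2\sum_{i=1}^rc_i^2h_i$ with all $c_i>0$, in the sense that
\[
g_i=c_it+O(1),\qquad \dot g_i=c_i+O(t^{-2}).
\]
Each homothety class occurs at most finitely often in this continuous $r$-parameter family, and
at most once in the region $\lambda_2/a_2^2\leq\cdots\leq\lambda_r/a_r^2$. \qed
\end{thm}

\begin{rmk}
With $u(0)=0$, equation (\ref{xcons}) gives $C=-2\kappa$. So we have covered the whole
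parameter range $g_i(0)>0$, $C<0$ of \cite{BDGW}. Some ordering of the parameters is
unavoidable in the last assertion, since equal factors can be interchanged. From
(\ref{tsystem}) we also get $\dot\xi=1+O(t^{-2})$. Hence $\xi$ and $-\dot u$ are both
$t+O(1)$ and $\xi L_i\to1$, which are the remaining asymptotic relations of \cite[\S2]{BDGW}.
The proof bounds the slope of the circle factor as well: $1/b\leq c_1\leq1/\kappa$.
\end{rmk}

\begin{rmk}
The curvature operator of (\ref{metric}) acts by $-\ddot g_i/g_i$ on $\partial_t\wedge TM_i$, by
$-L_iL_j$ on $TM_i\wedge TM_j$ for $i\neq j$, and by $g_i^{-2}({\rm Rm}(h_i)-\dot g_i^2)$ on
$\Lambda^2TM_i$. Now $\ddot g_i/g_i=P_i'+L_i(L_i-L_1)$, and in the proof of Proposition
\ref{cone} we have $P_i'=w-\beta z=O(x^{-1})$. So the curvature is $O(t^{-2})$.

The same formulae show that $\bar g$ is not K\"ahler. Take non-zero $X\in TM_1$ and $Y\in TM_2$
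at a point off $Z$. A parallel orthogonal complex structure $J$ would commute with the
curvature endomorphism $R(X,Y)$, whose image is the span of $X$ and $Y$ because $L_1L_2\neq0$.
Then $JX$ would be a multiple of every such $Y$, which is impossible as $d_2\geq2$.
\end{rmk}

\section{\bf Einstein metrics}

The boundary value $\kappa=0$ gives Theorem 3.1 of \cite{BDGW}.

\begin{thm}\label{einstein}
With $M_i$ as in Theorem $\ref{main}$, every choice of $a_2,\ldots,a_r>0$ gives a complete smooth
metric $(\ref{metric})$ on $\R^2\times M_2\times\cdots\times M_r$ with $\ric(\bar g)=-\bar g$ and
$g_i(0)=a_i$. In the region $\lambda_2/a_2^2\leq\cdots\leq\lambda_r/a_r^2$ these metrics are
pairwise non-homothetic.
\end{thm}

To see this, take $\kappa=0$ in Lemma \ref{local}. The analytic function $y=-u'$ vanishes at $0$
and still satisfies (\ref{key}). If its Taylor series began with $Ax^j$, where $A\neq0$ and
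$j\geq1$, the left side of (\ref{key}) would begin with $4j(j+1)Ax^j$, while the right side
would be $O(x^{j+2})$. Hence $y\equiv0$, so the metric is Einstein, and (\ref{signs}) gives
$0\leq\beta\leq b$. The proof of Proposition \ref{complete} used only these bounds and
(\ref{signs}). The proof of the first assertion of Proposition \ref{distinct} also applies
unchanged, and the theorem follows.

\begin{thebibliography}{BDGW}

\bibitem[Ap]{Ap} A. Appleton, {\em A family of non-collapsed steady Ricci solitons in even
dimensions greater or equal to four}, arXiv:1708.00161.

\bibitem[BB]{BB} L. B\'erard Bergery, {\em Sur de nouvelles vari\'et\'es riemanniennes
d'Einstein}, Publications de l'Institut \'Elie Cartan, Nancy (1982).

\bibitem[Bo]{Bo} C. B\"ohm, {\em Non-compact cohomogeneity one Einstein manifolds},
Bull. Soc. Math. France {\bf 127} (1999), 135--177.

\bibitem[Bry]{Bry} R. Bryant, {\em Ricci flow solitons in dimension three with
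${\rm SO}(3)$-symmetries}, unpublished note.

\bibitem[Buz]{Buz} M. Buzano, {\em Initial value problem for cohomogeneity one gradient Ricci
solitons}, J. Geom. Phys. {\bf 61} (2011), 1033--1044.

\bibitem[BDGW]{BDGW} M. Buzano, A. S. Dancer, M. Gallaugher and M. Wang, {\em Non-K\"ahler
expanding Ricci solitons II}, arXiv:1311.5097 (whose numbering we follow); published as
{\em Non-K\"ahler expanding Ricci solitons, Einstein metrics, and exotic cone structures},
Pacific J. Math. {\bf 273} (2015), 369--394.

\bibitem[DW1]{DW1} A. Dancer and M. Wang, {\em On Ricci solitons of cohomogeneity one},
Ann. Global Anal. Geom. {\bf 39} (2011), 259--292.

\bibitem[DW2]{DW2} A. Dancer and M. Wang, {\em Non-K\"ahler expanding Ricci solitons},
Int. Math. Res. Not. (2009), no. 6, 1107--1133.

\bibitem[GK]{GK} A. Gastel and M. Kronz, {\em A family of expanding Ricci solitons},
Variational Problems in Riemannian Geometry, Progr. Nonlinear Differential Equations Appl.
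{\bf 59}, Birkh\"auser (2004), 81--93.

\bibitem[Ha]{Ha} R. S. Hamilton, {\em The formation of singularities in the Ricci flow},
Surveys in Differential Geometry II, International Press (1995), 7--136.

\bibitem[Ko]{Ko} N. Koiso, {\em On rotationally symmetric Hamilton's equation for
K\"ahler--Einstein metrics}, Adv. Stud. Pure Math. {\bf 18-I} (1990), 327--337.

\bibitem[NW]{NW} J. Nienhaus and M. Wink, {\em New expanding Ricci solitons starting in
dimension four}, arXiv:2307.16683.

\bibitem[Ra]{Ra} A. Rajan, {\em Cohomogeneity one expanding Ricci solitons and the expander
degree}, arXiv:2510.15192.

\bibitem[Wi1]{Wi1} M. Wink, {\em Cohomogeneity one Ricci solitons from Hopf fibrations},
arXiv:1706.09712.

\bibitem[Wi2]{Wi2} M. Wink, {\em Complete Ricci solitons via estimates on the soliton
potential}, arXiv:1710.11108.

\end{thebibliography}

\end{document}
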